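\documentclass[a4paper,reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}
\newtheoremstyle{par}{1em}{.5em}{}{}{\bfseries}{. ---}{ }{\thmnumber{#2}}
\theoremstyle{par}
\newtheorem{Par}[equation]{Paragraph}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\et}{{\operatorname{\acute et}}}
\newcommand{\cts}{^{\operatorname{cts}}}
\newcommand{\Zp}{\widehat{\mathbf Z}^{(p')}(1)}
\newcommand{\Shc}{\operatorname{Sh}^t_{S\text{-}\mathrm{cons}}(X_\et)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
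\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{Tame sheaves on toric varieties via Kummer covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Van Dobben de Bruyn identified the tame constructible \'etale sheaves on a split normal toric variety, over any field, with the continuous representations of an explicit profinitely enriched category. This note gives a short direct proof of that theorem. On a Kummer cover of the whole variety, a tame sheaf becomes a diagram of finite sets indexed by the orbits, and the sheaf is recovered by taking invariants under a finite group. Both steps are checked on stalks, and no general exodromy theorem is used.
\end{abstract}

\section*{Introduction}
Let $k$ be a field of characteristic $p \geq 0$, and let $X$ be a split normal toric variety over $k$ with torus $T$. The orbits $X_s$ of $T$ are indexed by a finite poset $S$, in which $s \leq t$ means that $X_s$ lies in the closure of $X_t$. Put $X_{\geq s} = \bigcup_{t \geq s} X_t$. We are interested in the category $\Shc$ of \'etale sheaves of sets on $X$ that are finite locally constant and tamely ramified on every orbit. It was determined by van Dobben de Bruyn \cite[Thm.\ 1]{Toric}, and our purpose is to give a simpler proof of his result.

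\begin{thm}[van Dobben de Bruyn]\label{Thm main}
Define a profinitely enriched category $\Pi_1^t(X,S)$ with set of objects $S$ by taking $\Hom(s,t)$ to be $\pi_1^t(X_{\geq s})$ when $s \leq t$, and empty otherwise. The composite of $g \in \Hom(s,t)$ and $h \in \Hom(r,s)$ is $\bar gh$, where $\bar g$ is the image of $g$ in $\pi_1^t(X_{\geq r})$. Then, canonically,
\[
\Shc \simeq \Fun\cts\big(\Pi_1^t(X,S),\Fin\big).
\]
Furthermore, writing $\Zp$ for the limit of $\mu_n(\bar k)$ over all $n$ invertible in $k$, we have
\[
\pi_1^t(X_{\geq s}) \cong \pi_1^t(X_s) \cong \big(\Zp\big)^{\dim X_s} \rtimes \Gal(\bar k/k).
\]
\end{thm}

The idea is to remove the monodromy on all orbits at once. The $n$-th power map of $T$ extends to a finite ramified cover of $X$. For suitable $n$, and after a finite extension of $k$, the pullback of a given tame sheaf to this cover is \emph{constant} on every orbit. As orbit closures are normal, a sheaf that is constant on every orbit is just a functor $S \to \Set$ (Corollary \ref{Cor poset}). Descending it to $X$ amounts to giving an action of the covering group in which the stabiliser of each point acts trivially on the stalk there (Lemma \ref{Lem descent}). These data are exactly a representation of $\Pi_1^t(X,S)$.

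The only other proof of Theorem \ref{Thm main} that we know is the original one, which builds on work of Braden and Lunts over $\mathbf C$ \cite[Thm.\ 4.3.2]{BL}. It invokes a general \'etale exodromy theorem \cite{Galois} (see also \cite{BGH,Condensed}), and then finds pro-objects representing the fibre functors. For this it shows that restriction from $X_{\geq s}$ to $X_s$ agrees with pushforward along a retraction. That takes two topos-theoretic lemmas, a monodromy computation in completed local rings, and an induction on the strata by glueing \cite[3.3--3.6]{Toric}. The argument below needs neither the exodromy theorem nor this comparison. Its inputs are the stalk formula for finite morphisms, the fact that a scheme \'etale over a normal scheme is normal, and the classical description of the tame covers of a torus. The last two are also used in \cite{Toric}. We do not revisit the topological analogue proved there.

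The individual tools have precedents. The embedding used in Lemma \ref{Lem germ} is a stratified form of a standard device \cite[Exp.\ IX, 2.14]{SGA4}, and that lemma plays the role of \cite[Lem.\ 4.1.1]{BL} and \cite[Cor.\ 3.6]{Toric}. Lemma \ref{Lem descent} is folklore, and its invariant pushforward goes back to \cite[\S5.1]{Tohoku}. In topology, \O rsnes Jansen \cite{Jansen} computes exit path categories from a group acting on a poset, with morphisms taken modulo a subgroup attached to each element. Galois sets with a condition on inertia classically describe the \'etale sheaves on a henselian trait, and Cornut \cite{Cornut} extends this to irreducible schemes with henselian, geometrically unibranch local rings. What this note adds is the observation that the global Kummer cover reduces Theorem \ref{Thm main} to two elementary lemmas.

Section 1 introduces the Kummer covers and computes the groups in the theorem. Section 2 contains the two lemmas, which do not involve toric geometry, and section 3 combines them.

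\section{Notation for Kummer covers}

\begin{Par}\label{Par toric}
Sheaves on a scheme are sheaves of sets on its small \'etale site. Geometric points take values in algebraically closed fields, and locally closed subsets carry the reduced structure. We fix an algebraic closure $\bar k$ and abbreviate $\mu_n(\bar k)$ to $\mu_n$.

Let $M$ be the character lattice of $T$, so that $X$ is given by a fan in $\Hom(M,\mathbf R)$. Let $\sigma_s$ be the cone of the orbit $s \in S$, and put $M_s = \sigma_s^\perp \cap M$. This is a direct summand of $M$, and $M_s \subseteq M_t$ if $s \leq t$. We use the following basic facts; see \cite[\S\S2, 3, 5]{Danilov} or \cite[\S2.1, \S3.1]{Fulton}. The orbit $X_s$ is the torus $\Spec k[M_s]$. The set $X_{\geq s}$ is the affine open $\Spec k[\sigma_s^\vee \cap M]$, and the inclusion $M_s \subseteq \sigma_s^\vee \cap M$ defines a retraction $X_{\geq s} \to X_s$. The closure $X_{\leq s} = \bigcup_{r \leq s} X_r$ of $X_s$ is again the toric variety of a fan, and in particular is normal.
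\end{Par}

\begin{Par}\label{Par Kummer}
A \emph{level} is a pair $\lambda = (n,K)$, where $n \geq 1$ is invertible in $k$ and $K \subseteq \bar k$ is a finite Galois extension of $k$ containing $\mu_n$. The levels form a directed set under divisibility and inclusion. Let $X^\lambda$ be the toric variety over $K$ with the same fan as $X$ and with character lattice $\frac1n M$, and let $T^\lambda$ be its torus. The inclusions $k[\sigma_s^\vee \cap M] \subseteq K[\sigma_s^\vee \cap \frac1n M]$ define the \emph{Kummer cover}
\[
q \colon X^\lambda \to X.
\]
Since $\chi^m = (\chi^{m/n})^n$, it is finite, and the set-theoretic preimage of $X_s$ is the orbit $X_s^\lambda$. The finite group $G^\lambda = \Hom(M,\mu_n) \rtimes \Gal(K/k)$ acts on functions by
\[
(\zeta,\gamma) \cdot a\chi^{m/n} = \gamma(a)\,\zeta(m)\,\chi^{m/n} \qquad (a \in K,\ m \in M),
\]
and so acts on $X^\lambda$ from the right, over $X$.

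The map $X_s^\lambda \to X_s$ is $\Spec K[\frac1n M_s] \to \Spec k[M_s]$. This is a connected Galois \'etale cover with group $\Hom(M_s,\mu_n) \rtimes \Gal(K/k)$. As $M_s$ is a direct summand of $M$, this group is the quotient of $G^\lambda$ by $I_s^\lambda = \Hom(M/M_s,\mu_n)$. Hence \emph{$G^\lambda$ acts transitively on every geometric fibre of $q$, and every geometric point of $X_s^\lambda$ has stabiliser $I_s^\lambda$}.
\end{Par}

\begin{Par}\label{Par limit}
For $\lambda \leq \lambda'$, the natural map $X^{\lambda'} \to X^\lambda$ is equivariant for the natural surjection $G^{\lambda'} \to G^\lambda$. In the limit we obtain a profinite group and closed normal subgroups
\[
G = \Hom\big(M,\Zp\big) \rtimes \Gal(\bar k/k), \qquad I_s = \Hom\big(M/M_s,\Zp\big).
\]
The image of $I_s$ in $G^\lambda$ is $I_s^\lambda$, we have $I_t \subseteq I_s$ for $s \leq t$, and
\[
G/I_s = \Hom\big(M_s,\Zp\big) \rtimes \Gal(\bar k/k) \cong \big(\Zp\big)^{\dim X_s} \rtimes \Gal(\bar k/k).
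\]
\end{Par}

\begin{Par}\label{Par tame}
A finite \'etale cover of $\mathbf G_m^d$ is \emph{tame} if it is tamely ramified at the generic points of the coordinate hyperplanes of $\mathbf P^d$. The other usual definitions are equivalent to this one \cite[Thm.\ 4.4]{KS}. We call a finite \'etale cover of $X_{\geq s}$ tame if its restriction to $T$ is; Remark \ref{Rmk tame} shows that nothing depends on this convention. The base point of $T$ and of every $X_{\geq s}$ is $1 \in T(\bar k)$, and that of $X_s$ is its identity element $\bar s \in X_s(\bar k)$. These points lift compatibly to the identity elements of $T^\lambda$ and $X_s^\lambda$.
\end{Par}

The next lemma is classical, and we recall the argument for completeness.

\begin{Lemma}\label{Lem torus}
A finite \'etale cover of $X_s$ is tame if and only if it splits over $X_s^\lambda$ for some $\lambda$. Consequently $\pi_1^t(X_s) = G/I_s$, and in particular $\pi_1^t(T) = G$.
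\end{Lemma}

\begin{proof}
The covers $X_s^\lambda \to X_s$ are tame, hence so is any cover that they split. Conversely, let $V$ be a tame cover of $X_s \cong \mathbf G_m^d$. Choose $n$ invertible in $k$ and divisible by all ramification indices of $V$ along the coordinate hyperplanes. The map $[n] \colon \mathbf P^d \to \mathbf P^d$ raising the coordinates to the $n$-th power has ramification index $n$ along each of these hyperplanes. By Abhyankar's lemma \cite[Tag 0BRM]{Stacks}, tame ramification of index $e$ disappears after a base change whose ramification index is divisible by $e$. So $[n]^*V$ is unramified at all codimension $1$ points of $\mathbf P^d_k$. As $\mathbf P^d_k$ is regular, purity \cite[Exp.\ X, Thm.\ 3.1]{SGA1} says that it extends to a finite \'etale cover of $\mathbf P^d_k$. Since $\pi_1(\mathbf P^d_k) = \Gal(\bar k/k)$ \cite[Exp.\ XI, Prop.\ 1.1 and Exp.\ IX, Thm.\ 6.1]{SGA1}, this cover splits over a finite Galois extension $K$ of $k$, which we may take to contain $\mu_n$.
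\end{proof}

\begin{Lemma}\label{Lem pi1}
The maps $T \hookrightarrow X_{\geq s} \to X_s$ induce isomorphisms $G/I_s \cong \pi_1^t(X_{\geq s}) \cong \pi_1^t(X_s)$. For $r \leq s$, the map $\pi_1^t(X_{\geq s}) \to \pi_1^t(X_{\geq r})$ becomes the projection $G/I_s \to G/I_r$.
\end{Lemma}

\begin{proof}
The composite $T \to X_s$ lifts to pointed equivariant maps $T^\lambda \to X_s^\lambda$. So it pulls tame covers back to tame covers, and we get maps $G \to \pi_1^t(X_{\geq s}) \to G/I_s$ whose composite is the projection. A connected finite \'etale cover of a normal variety is irreducible, so it stays connected over any dense open subset. Thus the first map is surjective, and it remains to show that it kills $I_s$.

Let $V$ be a tame cover of $X_{\geq s}$. It splits over some $T^\lambda$, and therefore over the normal variety $X^\lambda_{\geq s}$, by the same remark on connected covers. So its fibre at $1$ is the set of $X$-morphisms $f \colon X^\lambda_{\geq s} \to V$, with $g \in G$ acting by $f \mapsto f \circ g$. If $g \in I_s$, then $f$ and $f \circ g$ agree at the geometric points of $X_s^\lambda$ by \ref{Par Kummer}. As $X^\lambda_{\geq s}$ is connected, they are equal. The last assertion holds because both identifications are induced by the inclusion of $T$.
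\end{proof}

\begin{Rmk}\label{Rmk tame}
By the lemma, a cover of $X_{\geq s}$ is tame on $T$ if and only if it is the pullback of a tame cover of $X_s$. So any notion of tameness that is the usual one on tori and is preserved by pullback along $T \to X_{\geq s}$ and $X_{\geq s} \to X_s$, such as curve-tameness \cite{KS}, gives the same group $\pi_1^t(X_{\geq s})$.
\end{Rmk}

\section{Sheaves on posets and on finite quotients}

\begin{Par}\label{Par poset}
Let $S$ be any finite poset, topologised so that the open sets are the upwards closed ones. A sheaf on $S$ is the same as a functor $F \colon S \to \Set$, where $F(s)$ is both the set of sections over $S_{\geq s}$ and the stalk at $s$. Let $Y$ be a Noetherian scheme with a continuous map $\rho \colon Y \to S$. Write $Y_s$, $Y_{\leq s}$, and $Y_{\geq s}$ for the preimages of $\{s\}$, $S_{\leq s}$, and $S_{\geq s}$. We assume:
\begin{itemize}
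\item[$(*)$] for every $s \in S$, the scheme $Y_{\leq s}$ is irreducible and normal, and its open subset $Y_s$ is nonempty.
\end{itemize}
By \ref{Par toric}, this holds for the orbit stratification of each $X^\lambda$.

The map $\rho$ gives adjoint functors $\rho^* \colon \Fun(S,\Set) \rightleftarrows \Sh(Y_\et) :\! \rho_*$. We have $(\rho_*\mathscr G)(s) = \mathscr G(Y_{\geq s})$, and the restriction of $\rho^*F$ to $Y_s$ is the constant sheaf with value $F(s)$. Say that a sheaf on $Y$ is \emph{constant on strata} if its restriction to every $Y_s$ is constant.
\end{Par}

The following lemma is the heart of the proof.

\begin{Lemma}\label{Lem germ}
Assume $(*)$, and let $\mathscr G$ be constant on strata. For every geometric point $y$ of $Y_s$, the germ map $\mathscr G(Y_{\geq s}) \to \mathscr G_y$ is bijective.
\end{Lemma}

\begin{proof}
Let $j_t \colon Y_t \to Y$ and $i_t \colon Y_{\leq t} \to Y$ be the inclusions, and write $j_t^*\mathscr G = \underline{A_t}$. The units of adjunction give a map
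\[
\mathscr G \to \mathscr E := \prod_{t \in S} j_{t,*}\underline{A_t}.
\]
It is injective, because a section is determined by its germs and the strata cover $Y$.

We first prove the statement for $\mathscr E$. If $V \to Y$ is \'etale, then $V \times_Y Y_{\leq t}$ is normal, hence a disjoint union of integral schemes \cite[Tags 033C and 0357]{Stacks}. Its open subset $V \times_Y Y_t$ is dense, as \'etale maps are open. So the two schemes have the same locally constant functions, which says that $j_{t,*}\underline{A_t} = i_{t,*}\underline{A_t}$. Now $Y_{\geq s} \cap Y_{\leq t}$ is irreducible and contains $Y_s$ if $s \leq t$, and is empty otherwise. Therefore
\[
\mathscr E(Y_{\geq s}) = \prod_{t \geq s} A_t = \mathscr E_y.
\]
Since this holds for all $s$ and $y$, the sheaf $\mathscr E$ is constant on strata.

It follows that the germ map of $\mathscr G$ is injective, and that every $a \in \mathscr G_y$ extends to a section $b \in \mathscr E(Y_{\geq s})$. Let $W \subseteq Y_{\geq s}$ be the locus where the germ of $b$ lies in the subsheaf $\mathscr G$. It is open, being the union of the images of the \'etale maps $V \to Y_{\geq s}$ with $b|_V \in \mathscr G(V)$. Let $t \geq s$. Since $W$ contains $y$, which lies in the closure of $Y_t$, it meets $Y_t$. But on the connected scheme $Y_t$, the map $\mathscr G \to \mathscr E$ is an inclusion of constant sheaves and $b$ is a constant section, so $W$ contains all of $Y_t$. Thus $W = Y_{\geq s}$, that is, $b \in \mathscr G(Y_{\geq s})$.
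\end{proof}

\begin{Cor}\label{Cor poset}
Assume $(*)$. Then $\rho^*$ and $\rho_*$ are inverse equivalences between $\Fun(S,\Set)$ and the category of sheaves on $Y$ that are constant on strata.
\end{Cor}

\begin{proof}
Let $y$ be a geometric point of $Y_s$. The stalk at $y$ of the counit $\rho^*\rho_*\mathscr G \to \mathscr G$ is the germ map of $\mathscr G$. The unit $F(s) \to (\rho^*F)(Y_{\geq s})$ is a section of the germ map of $\rho^*F$. Both are bijective by Lemma \ref{Lem germ}.
\end{proof}

\begin{Par}\label{Par equivariant}
Let a finite group $H$ act on a scheme $Y$ from the right. An \emph{equivariant sheaf} is a sheaf $\mathscr G$ on $Y$ with isomorphisms $h^*\mathscr G \to \mathscr G$ for $h \in H$ satisfying the cocycle condition. Then $H$ acts on the sections of $\mathscr G$ over any $H$-stable open, and the stabiliser $H_y$ of a geometric point $y$ acts on $\mathscr G_y$. The germ map between the two is $H_y$-equivariant.

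Suppose that we are in the situation of \ref{Par poset} and that $H$ preserves each stratum. Then $h^*\rho^* = \rho^*$, so an equivariant structure on $\rho^*F$ is an action of $H$ on the sheaf $\rho^*F$. By Corollary \ref{Cor poset}, this is the same as an action on $F$. So $\rho_*$ is an equivalence from equivariant sheaves that are constant on strata to functors from $S$ to $H$-sets.
\end{Par}

\begin{Lemma}\label{Lem descent}
Let $q \colon Y \to Z$ be a finite surjective morphism of schemes. Let a finite group $H$ act on $Y$ over $Z$, transitively on every geometric fibre. Then $q^*$ is an equivalence from $\Sh(Z_\et)$ to the category of equivariant sheaves $\mathscr G$ on $Y$ such that $H_y$ acts trivially on $\mathscr G_y$ for every geometric point $y$.
\end{Lemma}

\begin{proof}
As a functor to equivariant sheaves, $q^*$ has the right adjoint $\mathscr G \mapsto (q_*\mathscr G)^H$. Let $y$ be a geometric point of $Y$ with image $z$. Since $q$ is finite, we have
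\[
(q_*\mathscr G)_z = \prod_{y' \mapsto z} \mathscr G_{y'}
\]
by \cite[Tag 03QP]{Stacks}. The group $H$ permutes the factors transitively, and taking invariants commutes with stalks since it is a finite limit. So projection to the factor $y$ identifies the stalk of $(q_*\mathscr G)^H$ at $z$ with $(\mathscr G_y)^{H_y}$.

The stalk of the counit at $y$ is thus the inclusion $(\mathscr G_y)^{H_y} \subseteq \mathscr G_y$, so the counit is an isomorphism exactly for the sheaves in the statement. For $\mathscr G = q^*\mathscr F$, the group $H_y$ acts trivially on $\mathscr G_y = \mathscr F_z$, and the stalk of the unit at $z$ is the identity of $\mathscr F_z$. As $q$ is surjective, the unit is an isomorphism.
\end{proof}

\section{Tame sheaves on toric varieties}
We return to the notation of section 1, and begin by spelling out the right-hand side of Theorem \ref{Thm main}.

\begin{Par}\label{Par diagrams}
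Let $\mathscr D$ be the category of functors $F$ from $S$ to finite continuous $G$-sets such that $I_s$ acts trivially on $F(s)$ for all $s$. We claim that
\[
\Fun\cts\big(\Pi_1^t(X,S),\Fin\big) = \mathscr D.
\]
Here a functor is continuous if it is locally constant on each profinite set $\Hom(s,t)$. By Lemma \ref{Lem pi1}, we have $\Hom(s,t) = G/I_s$ for $s \leq t$. Writing $[g]_{st}$ for the class of $g \in G$, composition is $[g]_{st} \circ [h]_{rs} = [gh]_{rt}$. In particular,
\[
[g]_{st} = [1]_{st} \circ [g]_{ss} = [g]_{tt} \circ [1]_{st}.
\]
So a continuous functor $F$ is determined by the finite continuous $G/I_s$-sets $F(s)$ and the maps $u_{st} = F([1]_{st})$, and these form an object of $\mathscr D$. Conversely, an object of $\mathscr D$ with transition maps $u_{st}$ defines the continuous functor $[g]_{st} \mapsto u_{st} \circ g$. On both sides, morphisms are families of $G$-maps commuting with the $u_{st}$.
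\end{Par}

The groups in Theorem \ref{Thm main} were computed in \ref{Par limit} and Lemma \ref{Lem pi1}. In view of \ref{Par diagrams}, the following statement therefore completes its proof.

\begin{Thm}\label{Thm toric}
For every split normal toric variety $X$ over a field $k$, the formula
\[
\Phi(\mathscr F)(s) = \colim_\lambda\, \Gamma\big(X^\lambda_{\geq s},q^*\mathscr F\big)
\]
defines an equivalence $\Phi \colon \Shc \to \mathscr D$. Taking germs identifies $\Phi(\mathscr F)(s)$ with the stalk $\mathscr F_{\bar s}$.
\end{Thm}

\begin{proof}
Let $\mathscr C^\lambda \subseteq \Sh(X_\et)$ be the full subcategory of sheaves with finite stalks whose pullback to $X^\lambda$ is constant on strata. Let $\mathscr D^\lambda \subseteq \mathscr D$ be the full subcategory on which $G$ acts through $G^\lambda$. Since $S$ is finite, $\Shc$ is the directed union of the $\mathscr C^\lambda$ by Lemma \ref{Lem torus}, and $\mathscr D$ is the directed union of the $\mathscr D^\lambda$.

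Fix $\lambda$. By \ref{Par Kummer} and Lemma \ref{Lem descent}, the functor $q^*$ identifies $\mathscr C^\lambda$ with the category of $G^\lambda$-equivariant sheaves on $X^\lambda$ that are constant on strata and whose stalks along each $X_s^\lambda$ are finite sets with trivial $I_s^\lambda$-action. By Lemma \ref{Lem germ} and \ref{Par equivariant}, the functor $\rho_*$ identifies this category with $\mathscr D^\lambda$. So we have an equivalence
\[
\Phi^\lambda = \rho_*q^* \colon \mathscr C^\lambda \stackrel\sim\longrightarrow \mathscr D^\lambda, \qquad \Phi^\lambda(\mathscr F)(s) = \Gamma\big(X^\lambda_{\geq s},q^*\mathscr F\big).
\]
For $\mathscr F \in \mathscr C^\lambda$ and $\lambda \leq \lambda'$, pullback of sections gives a natural $G$-equivariant map $\Phi^\lambda(\mathscr F) \to \Phi^{\lambda'}(\mathscr F)$. It is an isomorphism: by Lemma \ref{Lem germ}, the germs at the identity elements of $X_s^\lambda$ and $X_s^{\lambda'}$ compatibly identify both values at $s$ with $\mathscr F_{\bar s}$. Thus $\Phi$ restricts to $\Phi^\lambda$ on every $\mathscr C^\lambda$, and so is fully faithful and essentially surjective.
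\end{proof}

\begin{Rmk}
In \cite{Toric}, the category $\Pi_1^t(X,S)$ arises as the category of the fibre functors $\mathscr F \mapsto \mathscr F_{\bar s}$ and their natural transformations. Here that description is a consequence. Under $\Phi$, the fibre functor at $\bar s$ becomes evaluation at $s$. On $\mathscr D^\lambda$, this is represented by the diagram with value $G^\lambda/I_s^\lambda$ on $S_{\geq s}$ and $\varnothing$ elsewhere. By the Yoneda lemma, the set of natural transformations from the fibre functor at $\bar s$ to the one at $\bar t$ is $\lim_\lambda G^\lambda/I_s^\lambda = \pi_1^t(X_{\geq s})$ if $s \leq t$, and is empty otherwise.
\end{Rmk}

\end{document}
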